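\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}{Remark}
\newenvironment{pf}{\noindent\textbf{Proof.}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ii}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F_X}
\newcommand{\cE}{\mathcal E_X}
\newcommand{\cQ}{\mathcal Q_X}

\begin{document}
\title{Elliptic finite-gap potentials and the Euler top of the loop algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
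Let $X=\C/\Lambda$ be an elliptic curve and $e_1,e_2,e_3$ the values of $\wp$ at its non-zero half-periods. The band edges of the Lam\'e potential $\ell(\ell+1)\wp$ are the eigenvalues of the Euler top $\sum_a e_a(J^a)^2$ of spin $\ell$. We extend this classical fact to all elliptic finite-gap potentials, by replacing $\mathfrak{sl}_2$ with its loop algebra and the top with
$$\cH=\sum_{a=1}^3 e_a\sum_{m\in\Z}J^a_{-m}J^a_m .$$
For every $X$ and $n$, the band edges of the finite-gap potentials $2\sum_1^n\wp(z-x_i)$ are exactly the eigenvalues of $\cH$ in degree $n$ of the level-zero vacuum module. In particular they are integral over $\Z[e_1,e_2]$.

For generic $X$ we factor the characteristic polynomial of $\cH$ on every Weyl module of integer spin. On the vacuum module, a spectral curve of genus $g$ occurs with multiplicity the $g$-th Catalan number. A determinantal formula follows for the product of the spectral polynomials of all hyperelliptic tangential covers of given degree and genus. Finally, we construct an operator whose eigenvalues, for large spin, are the even potentials themselves.
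\end{abstract}

\section{Introduction}

The problem of describing all elliptic finite-gap potentials effectively goes back to S.~Novikov (see \cite[\S9]{GiV}). Their poles solve the non-linear equations of Airault, McKean and Moser \cite{AMM}, and their spectral curves are the hyperelliptic tangential covers of Treibich and Verdier \cite{TV1}. The even potentials have been studied one family at a time: first those with poles at half-periods only \cite{TV2}, then those with one extra pair of poles \cite{T1}, and recently those with two \cite{T2}. In the last case Treibich finds $27$ potentials for a generic curve and each choice of coefficients at the half-periods. Chou, Wang and Wu \cite{CWW} extend this count, with multiplicities, to every curve.

In this article we treat all degrees and genera at once, and we compute the spectral data by linear algebra. We first fix the terminology.

A meromorphic function $u(z)$ is \emph{finite-gap} if the equation
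\begin{equation}\label{F}
F'''=4(u-E)F'+2u'F
\end{equation}
has a solution which is a monic polynomial in $E$. This equation is satisfied by the products of two solutions of $\psi''=(u-E)\psi$. The leading coefficient of a polynomial solution is constant. Hence there is a unique monic solution $F_u$ of least degree $g$, and it generates all polynomial solutions over $\C[E]$. The \emph{spectral polynomial}
\begin{equation}\label{Q}
Q_u(E)=\tfrac12F_uF_u''-\tfrac14F_u'^{\,2}-(u-E)F_u^2
\end{equation}
is independent of $z$ and monic of degree $2g+1$. Its roots are the \emph{band edges} of $u$, and $y^2=Q_u(E)$ is the spectral curve. We use the following classical properties.

\begin{enumerate}
\item[(P1)] An elliptic function $u$ is finite-gap if and only if all solutions of $\psi''=(u-E)\psi$ are meromorphic, for all $E$ \cite{GW,SW}. At a pole $x$, this is equivalent to the Duistermaat--Gr\"unbaum (D-G) condition \cite{DG}:
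$$u=\frac{m(m+1)}{(z-x)^2}+\sum_{k\ge0}c_k(z-x)^k,\qquad m\in\N,\quad c_1=c_3=\dots=c_{2m-1}=0 .$$
Thus, after subtracting a constant, $u=2\sum_1^n\wp(z-x_i)$, where the $x_i$ may coincide. We write $\cF(n)$ for the set of finite-gap potentials of this form, and $\cQ(n,g)$ for the set of their spectral polynomials of degree $2g+1$.

\item[(P2)] Let $Q$ have simple roots and let $\Gamma$ be the curve $y^2=Q(E)$. The potentials with $Q_u=Q$ are given by the Its--Matveev theta formula. They correspond bijectively to $\mathrm{Pic}^g\Gamma$, through the class at $z=0$ of the Dirichlet divisor, which lies over the roots of $F_u(\cdot,z)$. The change $u(z)\mapsto u(-z)$ corresponds to the hyperelliptic involution. If one of these potentials is in $\cF(n)$, all of them are \cite{DMN,Mu,TV1}.

\item[(P3)] Every $u\in\cF(n)$ is a limit of elements of $\cF(n)$ with $n$ distinct poles and the same spectral polynomial. Indeed, the KdV flow through $u$ is $-2\partial_z^2\log$ of an entire function \cite{SW}, and it preserves $Q_u$ and $\cF(n)$. Comparing poles of order five in the KdV equation shows that the $x_i$ are distinct at a generic time \cite{AMM}.
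\end{enumerate}

Our model is the Lam\'e potential $\ell(\ell+1)\wp$. By a result going back to Kramers and Ittmann \cite{KI} (see \cite{GrV}), its spectral polynomial is the characteristic polynomial of $\sum_a e_a(J^a)^2$ in the spin $\ell$ representation $R_\ell$ of $\g=\mathfrak{sl}_2$. Consider now the loop algebra, with no central extension,
$$[J^a_m,J^b_p]=\ii\,\varepsilon_{abc}J^c_{m+p},\qquad a,b,c\in\{1,2,3\},\quad m,p\in\Z,$$
and the \emph{loop top}
$$\cH=\sum_{a=1}^3e_a\Big(J^a_0J^a_0+2\sum_{m>0}J^a_{-m}J^a_m\Big).$$
For $\ell\in\N$ let $V_\ell$ be the Weyl module induced from $R_\ell$, on which the $J^a_m$ with $m>0$ act by zero. We put $R_\ell$ in degree $r_\ell:=\ell(\ell+1)/2$ and let $J^a_{-m}$ raise degrees by $m$. Then
$$\dim V_\ell[r_\ell+d]=(2\ell+1)\,p_3(d),\qquad \sum_dp_3(d)q^d=\prod_{k\ge1}(1-q^k)^{-3}.$$
On each $V_\ell[n]$ the loop top is an explicit matrix, linear in $e_1,e_2,e_3$. Let $\chi_{\ell,n}(E)$ be its characteristic polynomial. We call $X$ \emph{generic} if its $j$-invariant is transcendental. Our results are the following.

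\begin{enumerate}
\item \emph{For every $X$, the band edges of the potentials in $\cF(n)$ are exactly the roots of $\chi_{0,n}$} (Theorem \ref{all}).

\item \emph{For generic $X$ and all $\ell,n\in\N$} (Theorem \ref{main}),
\begin{equation}\label{factor}
\chi_{\ell,n}=\prod_{g\ge\ell}\ \prod_{Q\in\cQ(n,g)}Q^{\,c(g,\ell)},\qquad c(g,\ell)=\binom{2g}{g-\ell}-\binom{2g}{g-\ell-1}.
\end{equation}
\emph{Equivalently, for all $g,n\in\N$,}
\begin{equation}\label{inverse}
\prod_{Q\in\cQ(n,g)}Q=\prod_{\ell\ge g}\chi_{\ell,n}^{\,(-1)^{\ell-g}\binom{\ell+g}{2g}} .
\end{equation}

\item \emph{For generic $X$ and $d\le\ell$, there is an explicit operator $\cU(y)$ on $V_\ell[r_\ell+d]$ whose eigenvalues are the even potentials $u(y)\in\cF(r_\ell+d)$ with polar part $\ell(\ell+1)y^{-2}$ at $0$. On the eigenspace of $u$, the characteristic polynomial of $\cH$ is $Q_u$} (Theorem \ref{stable}).
\end{enumerate}

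The Lam\'e case is $n=r_\ell$ in \eqref{factor}. For potentials with poles at half-periods only, the band edges are also known as eigenvalues on finite-dimensional spaces of functions (see \cite{Ta}). That method starts from a given potential, whereas $\cH$ requires no knowledge of the poles.

Several ideas come from earlier work. The expectation that Hamiltonians built from affine algebras have spectra described by monodromy-free potentials is due to Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ} and to Feigin and Frenkel \cite{FF}. We use the XYZ Gaudin magnet in the form of Sklyanin and Takebe \cite{ST}, and a limit of Baxter's product vectors \cite{Ba}. Treating Bethe roots as extra sites is an idea of Feigin, Frenkel and Reshetikhin \cite{FFR}. Polynomiality in the spin was exploited for the ordinary top by Grosset and Veselov \cite{GrV}.

The paper is organized as follows. Section 2 obtains $\cH$ as a limit of commuting Hamiltonians attached to points of $X$, and defines $\cU$. Section 3 associates with each band edge an eigenvector of the magnet having a spin $1$ at each pole. Section 4 removes some of the poles and lets the others collide, which gives an eigenvector of $\cH$. Section 5 shows that these eigenvectors are complete for large $\ell$, and deduces the general formula. Two auxiliary results are proved in the appendices: the count of spectral curves for generic $X$ (Appendix A), and the dependence of the even potentials on $\ell$ (Appendix B).

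\section{The loop top and a family of commuting Hamiltonians}

A \emph{module} will be a graded module $M=\bigoplus_{n\ge0}M[n]$ over the loop algebra, whose pieces are finite-dimensional and contain only integer spins. Let $D$ be the degree operator and put
$$K_a=\sum_{m\in\Z}J^a_{-m}J^a_m,\qquad C=K_1+K_2+K_3-2D .$$
For fixed $a$ the $J^a_m$ commute. Hence $K_a$ is a finite sum on each $M[n]$, and $\cH=\sum_a e_aK_a$. The Sugawara relation $[\sum_aK_a,J^b_m]=-2mJ^b_m$ says that $C$ is an endomorphism of $M$. It vanishes on every $V_\ell$.

We need two further modules with $C=0$. The first is $V^+=\bigoplus_{n\ge1}V_0[n]$, the kernel of the map from $V_0$ onto the trivial module. Its lowest piece is $V^+[1]=\g$. The second is the graded dual $V^\vee$ of $V_0$, on which $J^a_m$ acts as the transpose of $-J^a_{-m}$. Its piece $V^\vee[0]=\C1^\vee$ is a trivial submodule, and $V^\vee[1]$ has a basis $\epsilon^1,\epsilon^2,\epsilon^3$ with $J^b_1\epsilon^a=\delta_{ab}1^\vee$.

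\begin{lem}\label{block}
Let $M$ be a module on which $C=0$.
\begin{enumerate}
\item Every eigenvalue of $\cH$ on $M[n]$ is a root of some $\chi_{j,n}$.
\item Let $n\le r_\ell+\ell$. If $M$ vanishes in degrees $<r_\ell$, then $M[n]$ is spanned by images of homomorphisms $V_\ell\to M$. If $M$ vanishes in degrees $\le r_\ell$, then $M[n]=0$.
\end{enumerate}
\end{lem}
\begin{pf}
On the lowest non-zero piece $M[h]$ we have $\sum_a(J^a_0)^2=2h$. So $h=r_j$ for some $j\in\N$, and $M[h]$ generates a quotient of a sum of copies of $V_j$. Divide by this submodule and repeat. Both assertions follow, since $r_{\ell+1}=r_\ell+\ell+1$.
\end{pf}

Let $w_a=\sqrt{\wp-e_a}=z^{-1}-\frac12e_az+\cdots$ and $\tilde w_a=-w_a'-\zeta w_a$, where $\zeta$ is the Weierstrass function. Then $w_a$ is odd, $\tilde w_a$ is even, $\tilde w_a(0)=e_a$, and $w_a'=-w_bw_c$ for $\{a,b,c\}=\{1,2,3\}$. Comparing Laurent expansions in $y$ gives
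\begin{equation}\label{add}
w_a(y-z)\,w_a(y-z')=w_a(z-z')\big(\zeta(y-z)-\zeta(y-z')\big)-\tilde w_a(z-z').
\end{equation}

\begin{defi}
Place modules $M_s$ at finitely many points $z_s\in\C$, distinct modulo $\Lambda$, called sites. On $\bigotimes_sM_s$ put
$$\Omega^a_{ss'}=\sum_{m\in\Z}J^{a(s)}_{m}J^{a(s')}_{-m},\qquad \mathsf r_{ss'}=\sum_aw_a(z_s-z_{s'})\,\Omega^a_{ss'},$$
$$H_s=\sum_{s'\ne s}\mathsf r_{ss'},\qquad H_0=\sum_s\cH^{(s)}+\sum_{s\ne s'}\sum_a\tilde w_a(z_s-z_{s'})\,\Omega^a_{ss'} ,$$
the last sum being over ordered pairs. An \emph{$E$-form} is a linear form $\phi$ on a graded piece such that $\phi H_0=E\phi$ and $\phi H_s=0$ for all sites $s$.
\end{defi}

We often label a site by its point. The same formulas with only the terms $m=0$, on finite-dimensional $\g$-modules, define the XYZ Gaudin \emph{magnet}. There $\mathsf r$ satisfies the classical Yang--Baxter equation, the Hamiltonians commute, and
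\begin{equation}\label{transfer}
t(y):=\sum_aL_a(y)^2=\sum_s\Big(\wp(y-z_s)\sum_a(J^{a(s)})^2+2\zeta(y-z_s)H_s\Big)-H_0,
\end{equation}
where $L_a(y)=\sum_sw_a(y-z_s)J^{a(s)}$ \cite[\S3]{ST}. On the tensor product of the lowest pieces of the $M_s$, our Hamiltonians are those of the magnet.

\begin{prop}\label{commute}\hspace*{2mm}
\begin{enumerate}
\item The $\mathsf r_{ss'}$ satisfy the classical Yang--Baxter equation, and $H_0$ and the $H_s$ commute pairwise.
\item Suppose $C=0$ on each $M_s$. When all $z_s$ tend to $0$, we have $H_0\to\cH$ and $2\sum_sz_sH_s\to C$, both taken for the diagonal action.
\end{enumerate}
\end{prop}
\begin{pf}
1) For three distinct sites,
$$[\Omega^a_{12},\Omega^b_{13}]=\ii\,\varepsilon_{abc}\sum_{m_1+m_2+m_3=0}J^c_{m_1}\otimes J^a_{m_2}\otimes J^b_{m_3}.$$
So in each of the identities to be proved, the terms involving three sites have the same scalar coefficients as for the magnet, and these vanish.

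It remains to treat the terms of $[H_0,H_s]$ involving two sites. Let $\{a,b,c\}=\{1,2,3\}$ and $m\in\Z$. Then
$$[J^a_{-m}J^a_m\otimes1+1\otimes J^a_{-m}J^a_m,\ \Omega^b]=[\Omega^c,\ J^a_m\otimes J^a_{-m}+J^a_{-m}\otimes J^a_m].$$
Indeed, by the Leibniz rule both sides equal $\ii\varepsilon_{abc}\sum_p(S_p\otimes J^b_{-p}+J^b_{-p}\otimes S_p)$, where $S_p=J^a_{-m}J^c_{p+m}+J^c_{p-m}J^a_m$. (On the right, write the factor $J^a_{-m}$ first in each product.) Summing over $m$ gives $[K_a^{(1)}+K_a^{(2)},\Omega^b]=2[\Omega^c,\Omega^a]$. The two-site terms therefore add up to
$$2\sum_{(a,b,c)\ \mathrm{cyclic}}\big(w_b(e_a-e_c)+\tilde w_cw_a-\tilde w_aw_c\big)[\Omega^c,\Omega^a].$$
This is zero, because $\tilde w_cw_a-\tilde w_aw_c=w_b(w_a^2-w_c^2)=w_b(e_c-e_a)$.

2) For the diagonal action, $K_a=\sum_sK_a^{(s)}+\sum_{s\ne s'}\Omega^a_{ss'}$. Use $\tilde w_a(0)=e_a$ and $zw_a(z)\to1$.
\end{pf}

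To detect the potential we use one more site, whose level varies. Add the central term $\kappa m\delta_{ab}\delta_{m,-p}$ to $[J^a_m,J^b_p]$. The dual of the vacuum module of level $\kappa$ lives on the fixed space $V^\vee$, with operators polynomial in $\kappa$. Place it at a point $y$, next to the sites of $M=\bigotimes_sM_s$, which keep level zero. Put
$$\hat{\mathsf r}_{ys}=\sum_aw_a(y-z_s)\Omega^a_{ys}-\kappa\,\zeta(y-z_s)D^{(s)},\qquad \hat H_y=\sum_s\hat{\mathsf r}_{ys},\qquad \hat H_s=\sum_{s'\ne s,y}\mathsf r_{ss'}-\hat{\mathsf r}_{ys}.$$
At $\kappa=0$ these are the Hamiltonians of $M\otimes V^\vee$, and $H_y$ kills $M\otimes1^\vee$. We may therefore define a degree-preserving map $T(y):M\to M\otimes V^\vee$ by
$$\hat H_y(v\otimes1^\vee)=\kappa\,T(y)v+O(\kappa^2).$$

\begin{lem}\label{level}
We have $[\hat H_y,\hat H_s]=\kappa G_s$, where $G_s$ does not depend on $y$:
$$G_s=-\sum_{s'\ne s,y}\sum_a\tilde w_a(z_s-z_{s'})\,\Xi^a_{ss'},\qquad \Xi^a_{ss'}=\sum_{m\in\Z}mJ^{a(s)}_{-m}J^{a(s')}_m .$$
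\end{lem}
\begin{pf}
The commutator is the sum over $s'$ of $[\hat{\mathsf r}_{ys},\hat{\mathsf r}_{ys'}]+[\hat{\mathsf r}_{ys}+\hat{\mathsf r}_{ys'},\mathsf r_{ss'}]$. The cubic terms cancel by the Yang--Baxter equation. The central term of $[\Omega^a_{ys},\Omega^a_{ys'}]$ is $\kappa\Xi^a_{ss'}$, and $[D^{(s)},\Omega^a_{ss'}]=\Xi^a_{ss'}=-[D^{(s')},\Omega^a_{ss'}]$. Now apply \eqref{add}.
\end{pf}

Let $M$ be a module with $C=0$ which vanishes in degrees $<r_\ell$, and let $n\le r_\ell+\ell$. Place $M$ at $0$ and $V^\vee$ at $y$. As $y\to0$, the operator $2yH_y$ tends to $C$. On $\big(M\otimes(V^\vee/\C1^\vee)\big)[n]$ this limit is invertible, by Lemma \ref{block}(2) applied to $\ker C$. Hence $H_y$ is invertible there for small $y\neq0$, and
\begin{equation}\label{split}
(M\otimes V^\vee)[n]=(M[n]\otimes1^\vee)\oplus\operatorname{im}H_y .
\end{equation}

\begin{defi}\label{U}
Let $\Pi(y)$ be the projection onto $M[n]$ given by \eqref{split}. We put
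$$\cU(y)=2\,\frac{d}{dy}\big(\Pi(y)T(y)\big)\in\operatorname{End}M[n].$$
\end{defi}
This operator is meromorphic in $y$ and commutes with homomorphisms between such modules. On $V_\ell[r_\ell]$ we have $\Pi(y)T(y)=-r_\ell\,\zeta(y)$, so that $\cU(y)=\ell(\ell+1)\wp(y)$.

\section{From band edges to the XYZ Gaudin magnet}

\begin{lem}\label{floquet}
Let $u\in\cF(n)$ and $\omega\in\Lambda$. On the solutions of $\psi''=(u-E)\psi$, put $N\psi=F_u\psi'-\frac12F_u'\psi$. Then translation by $\omega$ acts as $\Delta_\omega(E)+\varphi_\omega(E)N$, where $\Delta_\omega$ and $\varphi_\omega$ are entire and
$$\Delta_\omega^2+\varphi_\omega^2\,Q_u=1 .$$
At a band edge there is a non-zero solution whose square is elliptic.
\end{lem}
\begin{pf}
By \eqref{F} and \eqref{Q}, $N$ is a traceless endomorphism of the solution space with $N^2=-Q_u(E)$. It is never zero, since by minimality $F_u(E,\cdot)$ never vanishes identically. It commutes with translations, since $F_u$ is elliptic by uniqueness. As translations have determinant $1$, the first assertion follows. At a band edge $N$ is nilpotent, and $\Lambda$ acts by signs on its kernel.
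\end{pf}

\begin{prop}\label{magnet}
Let $u\in\cF(n)$ have $n\ge1$ distinct poles $x_1,\dots,x_n$, and let $E$ be a band edge of $u$. Then the magnet with spin $1$ at each $x_i$ has a non-zero $E$-form $\Phi$ on $\g^{\otimes n}$.
\end{prop}
\begin{pf}
Let $W$ be the set of meromorphic functions $f$ on $\C$, modulo additive constants, with $f'$ elliptic and with exactly $n$ poles modulo $\Lambda$, counted with multiplicity. Such a function is a combination of $z$ and of translates of $\zeta$ and its derivatives, with arbitrary principal parts. So $W$ is a dense Zariski open subset of a vector bundle of rank $n+1$ over the symmetric power $X^{(n)}$. It is a connected manifold of dimension $2n+1$.

By Riemann--Hurwitz, the ramification divisor of $f\in W$ has degree $2n$ on $X$. Let $W^\circ\subset W$ be the open subset where it is reduced. Put $U_f=\psi''/\psi$, where $\psi=(f')^{-1/2}$.

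\smallskip
1) \emph{Place a spin $\frac12$ at each of $2n$ distinct points $z_s$. Then some $f\in W^\circ$, ramified at these points, has $U_f(y)$ as a joint eigenvalue of $t(y)$.}

We have $[L_a,L_b]=-\ii L_c'$ for cyclic $(a,b,c)$. With $L_\pm=L_1\pm\ii L_2$ this gives
$$t=L_3^2-L_3'+L_-L_+ .$$
Write $J^a=\sigma_a/2$ with the Pauli matrices. Put $h=\sqrt{w_1+w_2}$, $\gamma=\sqrt{e_2-e_1}$ and $\vartheta_\pm=(h,\pm\gamma/h)^{T}$. Since $(w_1+w_2)(w_1-w_2)=\gamma^2$,
$$\vartheta_\pm'=-\tfrac12w_3\sigma_3\vartheta_\pm,\qquad (w_1\sigma_1+\ii w_2\sigma_2)\vartheta_\pm=\pm\gamma\,\vartheta_\pm .$$
Hence the vector
$$\Psi(y)=\bigotimes_{s\le n}\vartheta_+(y-z_s)\otimes\bigotimes_{s>n}\vartheta_-(y-z_s)$$
satisfies $\Psi'=-L_3\Psi$ and $L_+\Psi=0$. It follows that $\Psi''=t\,\Psi$.

Translation by a period changes $w_1,w_2$ by signs. So continuation along a loop in $X\setminus\{z_s\}$ multiplies each factor of $\Psi$, up to sign, by the same matrix among $1,\sigma_1,\sigma_2,\ii\sigma_3$. The three involutions $\sigma_a^{\otimes2n}$ commute with each other and with $t(y)$. Consider the subspace generated by the values of $\Psi$ under all these operators, and choose a common eigenform on it. Let $U(y)$ be its eigenvalue for $t(y)$, and $\psi(y)$ its value on $\Psi(y)$. Then $\psi\not\equiv0$, $\psi''=U\psi$, and $\psi^2$ is elliptic.

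Near $z_s$, write $L_a=\frac12w_a(y-z_s)\sigma_a^{(s)}+Y_a(y)$. Then $t=\frac34(y-z_s)^{-2}+t_{-1}(y-z_s)^{-1}+t_0+\cdots$, where
$$t_{-1}=\sum_a\sigma^{(s)}_aY_a(z_s),\qquad t_0=\sum_a\big(\sigma^{(s)}_aY_a'(z_s)+Y_a(z_s)^2\big).$$
The relations $[Y_a,Y_b]=-\ii Y_c'$ give $t_{-1}^2=t_0$. This is the condition for $\psi''=U\psi$, whose exponents at $z_s$ are $-\frac12$ and $\frac32$, to have no logarithmic solution. Therefore $f=\int\psi^{-2}$, a ratio of two solutions, is meromorphic on $\C$. It is simply ramified at the $z_s$ and unramified elsewhere. So $f\in W^\circ$ and $U_f=U$.

\smallskip
2) \emph{For every $f\in W^\circ$, the function $U_f$ is a joint eigenvalue of the spin $\frac12$ magnet placed at the ramification points of $f$.}

The functions with this property form a closed analytic subset of $W^\circ$, stable under scaling. (Moving a site by a period conjugates $t(y)$ by a Pauli matrix at that site.) By 1), this subset maps onto the $2n$-dimensional space of reduced divisors. It thus has dimension $2n+1$, and it fills the connected manifold $W^\circ$.

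\smallskip
3) Let $\psi$ be given by Lemma \ref{floquet} for $(u,E)$, and put $f=\int\psi^{-2}$. By (P1), $f$ is meromorphic. The exponents at $x_i$ are $-1$ and $2$, so its ramification divisor is $2\sum x_i$. Thus $f\in W$ and $U_f=u-E$.

Approximate $f$ by elements of $W^\circ$. Their ramification points tend in pairs to the $x_i$. A limit of unit eigenvectors from 2) is an eigenvector of $t(y)$, with eigenvalue $u(y)-E$, for the magnet with $\C^2\otimes\C^2$ at each $x_i$. By \eqref{transfer}, it has spin $1$ at each site, is killed by the $H_{x_i}$, and has eigenvalue $E$ for $H_0$. Commuting operators and their transposes have the same joint eigenvalues, which gives $\Phi$.
\end{pf}

\section{Elimination and collision of the poles}

\begin{prop}\label{elim}
Let $u$ and $E$ be as in Proposition \ref{magnet}, and write $n=r+d$. Place $V^+$ at $x_1,\dots,x_r$ and $V^\vee$ at generic points $y_1,\dots,y_d$. Let $M$ be the tensor product.
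\begin{enumerate}
\item There is a non-zero $E$-form $\phi$ on $M[n]$.
\item If one more copy of $V^\vee$ is placed at a point $y$, distinct from all the $x_i$ and $y_j$, then $\phi$ extends to an $E$-form $\phi_y$ on $(M\otimes V^\vee)[n]$ such that
$$\phi_y\circ T(y)+\sum_{i=1}^n\zeta(y-x_i)\,\phi\quad\text{is independent of }y.$$
\end{enumerate}
\end{prop}
\begin{pf}
1) Place $V_0$ at each remaining pole $x_{r+1},\dots,x_n$, and let $\widetilde M=M\otimes V_0^{\otimes d}$. For $i>r$, let $\widetilde M_i$ be the submodule with $V^+$ in place of $V_0$ at $x_i$. Put $\widetilde M^+=\bigcap_{i>r}\widetilde M_i$. Then
$$\widetilde M\big/\sum_{i>r}\widetilde M_i=M,\qquad \widetilde M^+[n]=\g^{\otimes n}.$$
On the first space the Hamiltonians induce those of $M$. On the second they act as those of the spin $1$ magnet, and the $H_{y_j}$ act by zero. So $\Phi$ is an $E$-form on $\widetilde M^+[n]$.

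Every Hamiltonian preserves every $\widetilde M_i$. Moreover $H_{x_i}$ maps $\widetilde M$ into $\widetilde M_i$, because $V_0/V^+$ is trivial. Hence
$$P=H_{x_{r+1}}\cdots H_{x_n}$$
maps $\widetilde M$ into $\widetilde M^+$. By commutativity, $\Phi\circ P$ is an $E$-form on $\widetilde M[n]$. If $v\in\widetilde M_i[n]$, then $Pv=H_{x_i}v'$ with $v'\in\widetilde M^+[n]$, so $\Phi(Pv)=0$. Therefore $\Phi\circ P$ descends to an $E$-form $\phi$ on $M[n]$.

To see that $\phi\ne0$, take $v=v_0\otimes\epsilon^{a_1}\otimes\dots\otimes\epsilon^{a_d}$ with $v_0\in\g^{\otimes r}$. Then $\phi(v)$ is meromorphic in $y_1,\dots,y_d$. Let each $y_j$ tend to $x_{r+j}$. The operator $(x_{r+j}-y_j)H_{x_{r+j}}$ tends to $\sum_a\Omega^a$ on these two sites, which sends $\epsilon^{b}\otimes1$ to $1^\vee\otimes J^{b}_{-1}1$. Consequently
$$\prod_{j=1}^d(x_{r+j}-y_j)\ \phi(v)\longrightarrow\Phi(v_0\otimes J^{a_1}\otimes\dots\otimes J^{a_d}),$$
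which is non-zero for some $v$.

2) The same construction with the extra site gives $\phi_y$. It extends $\phi$, because $\C1^\vee$ is a trivial submodule. Now give the site $y$ level $\kappa$, and put $\hat P=\hat H_{x_{r+1}}\cdots\hat H_{x_n}$. By Lemma \ref{level},
$$\hat P\hat H_y=\hat H_y\hat P-\kappa\sum_{i>r}\hat H_{x_{r+1}}\cdots G_{x_i}\cdots\hat H_{x_n},$$
where $G_{x_i}$ replaces $\hat H_{x_i}$. As in 1), $\hat P$ and each term of the sum take values in $\widetilde M^+\otimes V^\vee$. The degree $n$ piece of this space is its lowest piece $\g^{\otimes n}$, on which $\hat H_y$ is the scalar $-\kappa\sum_1^n\zeta(y-x_i)$.

Apply the identity to $v\otimes1^{\otimes d}\otimes1^\vee$ with $v\in M[n]$. Divide by $\kappa$, put $\kappa=0$ and apply $\Phi$. The left side gives $\phi_y(T(y)v)$. The first term on the right gives $-\sum_1^n\zeta(y-x_i)\phi(v)$. At $\kappa=0$ all factors in the last sum preserve $\widetilde M\otimes1^\vee$ and act on it independently of $y$.
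\end{pf}

\begin{prop}\label{collide}
Let $X$ be arbitrary, $u\in\cF(n)$ and $E$ a band edge of $u$.
\begin{enumerate}
\item $E$ is a root of $\chi_{j,n}$ for some $j$.
\item Suppose that $u$ has polar part $\ell(\ell+1)z^{-2}$ at $0$, and that $n\le r_\ell+\ell$. Then there is a linear form $\phi\ne0$ on $V_\ell[n]$ with
$$\phi\,\cH=E\,\phi,\qquad \phi\,\cU(y)=u(y)\,\phi .$$
\end{enumerate}
\end{prop}
\begin{pf}
The case $n=0$ is trivial. Take $r=0$ for 1) and $r=r_\ell$ for 2). By (P3), $u$ is a limit of potentials $u^\nu$ with distinct poles $x_i^\nu\to x_i$ and with band edge $E$. Number the poles so that $x_1=\dots=x_r=0$.

Apply Proposition \ref{elim} to $u^\nu$, with points $y_j^\nu\to0$. The module $M=(V^+)^{\otimes r}\otimes(V^\vee)^{\otimes(n-r)}$ does not depend on $\nu$. Normalize the forms $\phi^\nu$ to have norm $1$, and pass to a limit $\phi\ne0$. By Proposition \ref{commute}(2), $\phi\cH=E\phi$ and $\phi C=0$. So $\phi$ is a form on $\overline M[n]$, where $\overline M=M/CM$. Lemma \ref{block}(1) now gives 1).

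For 2), note that $\overline M$ vanishes in degrees $<r_\ell$, so that \eqref{split} holds for $\overline M$. Fix a small $y\ne0$. On $M\otimes V^\vee$, the operator $2\sum_{s\ne y}z_sH_s$ tends to $C\otimes1$. Also $H_y$ and $T(y)$ tend to the operators for the single module $M$ placed at $0$. Hence any limit of scalar multiples of the $\phi^\nu_y$ is a form on $(\overline M\otimes V^\vee)[n]$ which kills $\operatorname{im}H_y$.

If the $\phi_y^\nu$ were unbounded, a non-zero limit of this kind would also kill $\overline M[n]\otimes1^\vee$, contradicting \eqref{split}. So they are bounded, and by \eqref{split} they converge to $\phi\circ\Pi(y)$. By Proposition \ref{elim}(2), the form $\phi\,\Pi(y)T(y)+\sum_1^n\zeta(y-x_i)\phi$ is independent of $y$. Differentiating gives $\phi\,\cU(y)=u(y)\phi$.

Finally, Lemma \ref{block}(2) provides a homomorphism $V_\ell\to\overline M$ along which $\phi$ pulls back to a non-zero form.
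\end{pf}

\section{On the spectrum of the loop top}

\begin{defi}
For $\ell\in\C$ and $d\in\N$, let $\cE(\ell,d)$ be the set of even functions
$$u(z)=\ell(\ell+1)\wp(z)+2\sum_{i=1}^d\wp(z-x_i),\qquad x_i\in X\setminus\{0\},$$
which satisfy the (D-G) condition at each $x_i$.
\end{defi}
For $\ell\in\N$, evenness implies the condition at $0$. So $\cE(\ell,d)$ consists of the even elements of $\cF(r_\ell+d)$ with polar part $\ell(\ell+1)z^{-2}$ at $0$.

\begin{theo}\label{stable}
Let $X$ be generic and $0\le d\le\ell$. Then $\cH$ and the $\cU(y)$ are simultaneously diagonalizable on $V_\ell[r_\ell+d]$. Their joint spectrum is simple, and consists of the pairs $(E,u(y))$ with $u\in\cE(\ell,d)$ and $Q_u(E)=0$.
\end{theo}
\begin{pf}
By Proposition \ref{count} and Corollary \ref{even}, $\cE(\ell,d)$ has $p_3(d)$ elements. Each has a smooth spectral curve, whose genus satisfies $g\ge\ell$ and $r_g\le r_\ell+d$. Hence $g=\ell$, and there are $(2\ell+1)p_3(d)$ pairs $(E,u)$.

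Proposition \ref{collide}(2) gives a common eigenform for each pair. These forms have distinct joint eigenvalues, so they are linearly independent. Their number is $\dim V_\ell[r_\ell+d]$.
\end{pf}

\begin{theo}\label{main}
For generic $X$, formulas \eqref{factor} and \eqref{inverse} hold for all $\ell,g,n\in\N$.
\end{theo}
\begin{pf}
If $n<r_\ell$, both sides of \eqref{factor} are $1$, by Proposition \ref{count}. Fix $d,m\in\N$, put $n=r_\ell+d$, and let $\ell$ vary in $\N$.

For $u\in\cE(\ell,d)$, Lemma \ref{local} splits the band edges into a set $S_u$ and its complement. It also shows that
$$\theta_m(u)=\sum_{Q_u(E)=0,\ E\notin S_u}E^m-\sum_{E\in S_u}E^m$$
is the value of a fixed regular function on $\C\times(X\setminus\{0\})^{(d)}$ at $(\ell,\sum x_i)$. By Proposition \ref{rational}, the sum $\Theta_m(\ell)=\sum_{u\in\cE(\ell,d)}\theta_m(u)$ is given by one rational function on all of $\N$.

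By Corollary \ref{even}, the pair $(Q_u,S_u)$ runs once over all choices of $Q\in\cQ(n,g)$, $g\ge\ell$, and of $g-\ell$ roots of $Q$. A given root lies outside $\binom{2g}{g-\ell}$ of these subsets and inside $\binom{2g}{g-\ell-1}$ of them. So $\Theta_m(\ell)$ is the $m$-th power sum of the roots of the right side of \eqref{factor}.

On the other hand, as a vector space $V_\ell[r_\ell+d]=V_0[d]\otimes R_\ell$. By the commutation relations, $\cH$ acts through an element of $\operatorname{End}V_0[d]\otimes U(\g)$ which does not depend on $\ell$. The trace on $R_\ell$ of an element of $U(\g)$ is a polynomial in $\ell$. Hence so is $\operatorname{tr}\cH^m$.

For $\ell\ge d$ all the $S_u$ are empty, and $\operatorname{tr}\cH^m=\Theta_m(\ell)$ by Theorem \ref{stable}. This equality therefore holds for all $\ell\in\N$. As $m$ is arbitrary, \eqref{factor} follows.

Finally, $c(g,\ell)$ is the multiplicity of $R_\ell$ in $(\C^2)^{\otimes2g}$. If $x$ is the character of $\C^2$, that of $R_\ell$ is the Chebyshev polynomial $\sum_g(-1)^{\ell-g}\binom{\ell+g}{2g}x^{2g}$. The two triangular matrices are thus inverse to each other, which gives \eqref{inverse}.
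\end{pf}

\begin{theo}\label{all}
For every elliptic curve $X$ and every $n\in\N$, a complex number is a band edge of some $u\in\cF(n)$ if and only if it is an eigenvalue of $\cH$ on $V_0[n]$.
\end{theo}
\begin{pf}
The Catalan number $c(g,0)$ is positive. So by \eqref{factor}, each $\chi_{j,n}$ divides a fixed power of $\chi_{0,n}$ for generic $X$. By continuity it does so for all $X$. Proposition \ref{collide}(1) then shows that every band edge is a root of $\chi_{0,n}$.

Conversely, let $\chi_{0,n}(E_0)=0$, and take generic lattices $\Lambda_\nu\to\Lambda$. By \eqref{factor}, after passing to a subsequence, there are polynomials $Q_\nu\in\mathcal Q_{X_\nu}(n,g)$, with $g$ fixed, converging to a polynomial $Q$ with $Q(E_0)=0$.

Fix distinct numbers $\gamma_1,\dots,\gamma_g$ which are not roots of $Q$. By (P2), choose $u_\nu$ with spectral polynomial $Q_\nu$ and $F_{u_\nu}(E,0)=\prod_i(E-\gamma_i)$. By \eqref{Q}, the roots $\gamma_i(z)$ of $F_{u_\nu}$ satisfy Dubrovin's equations and the trace formula,
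$$\gamma_i'=\frac{2\sqrt{-Q_\nu(\gamma_i)}}{\prod_{j\ne i}(\gamma_i-\gamma_j)},\qquad u_\nu=\sum_{Q_\nu(E)=0}E-2\sum_i\gamma_i .$$
So along a subsequence, $u_\nu$ and $F_{u_\nu}$ converge near $z=0$. Their limits $u$ and $F$ satisfy \eqref{F}, and give $Q$ when substituted in \eqref{Q}. We may assume that the poles converge too. Then $u=2\sum_1^n\wp(z-x_i)$. By \eqref{F} the coefficients of $F$ are differential polynomials in $u$, so $u\in\cF(n)$.

Write $F=R(E)F_u$, so that $Q=R^2Q_u$. The polynomial $R$ divides both $Q$ and $\prod_i(E-\gamma_i)$. Hence $R=1$, and $E_0$ is a band edge of $u$.
\end{pf}

\begin{cor}
Every band edge of every finite-gap potential $2\sum_1^n\wp(z-x_i)$ is integral over $\Z[e_1,e_2]$.
\end{cor}
\begin{pf}
The elements $-\ii J^a_m$ have integer structure constants. In the corresponding Poincar\'e--Birkhoff--Witt basis of $V_0[n]$, the entries of $\cH$ lie in $\Z e_1+\Z e_2$.
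\end{pf}

\begin{remark}\rm
Take $n=2$, and let $(a,b,c)$ be cyclic. The vectors $v_a=(J^a_{-1})^21$ satisfy
$$\cH v_a=-2e_av_a+2(e_b-e_c)(v_b-v_c),$$
which gives the eigenvalues $4e_1,4e_2,4e_3$. On the span of $J^a_{-2}1$ and $(J^b_{-1}J^c_{-1}+J^c_{-1}J^b_{-1})1$, the matrix of $\cH$ is
$$\begin{pmatrix}-2e_a&\ii(e_c-e_b)\\ \ii(e_c-e_b)&4e_a\end{pmatrix},\quad\text{with eigenvalues}\quad e_a\pm2\sqrt{(e_a-e_b)(e_a-e_c)} .$$
These nine numbers are the band edges of the three potentials $2\wp(z)+2\wp(z-\omega_a)$, where $\omega_a$ is the half-period with $\wp(\omega_a)=e_a$.
\end{remark}

\begin{remark}\rm
The operator $\cU$ is only defined for $d\le\ell$. For generic $X$ it nevertheless determines the remaining even potentials. By Proposition \ref{rational}, the symmetric functions of the finite set $\cE(\ell,d)$ are rational in $\ell$, so their values for $\ell<d$ follow from those for $\ell\ge d$. By (P2) and Proposition \ref{count}, every other element of $\cF(n)$ is an isospectral deformation of an even one.
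\end{remark}

\appendix
\section{The spectral curves over a generic elliptic curve}

The numbers below are MacMahon's generalized divisor sums. They also occur in counting hyperelliptic curves on abelian surfaces \cite{AR}. From the body of the paper we use only Lemma \ref{floquet} and Proposition \ref{collide}(1).

\begin{prop}\label{count}
For generic $X$, every $Q\in\cQ(n,g)$ has simple roots, and
$$\#\cQ(n,g)=\sum m_1\cdots m_g ,$$
summed over the integers $0<k_1<\dots<k_g$ and $m_1,\dots,m_g\ge1$ with $\sum_ik_im_i=n$. In particular $\cQ(n,g)$ is empty if $r_g>n$.
\end{prop}
\begin{pf}
Assume $n\ge1$. The statement is invariant under scaling of $\Lambda$. It is also invariant under automorphisms of $\C$, since \eqref{F} and \eqref{Q} only involve the function field of $X$ and its derivation. It is therefore enough to prove it for $\Lambda=\Z+\tau\Z$ with $\operatorname{Im}\tau$ large. All limits below are for $\operatorname{Im}\tau\to\infty$, uniformly in $u\in\cF(n)$.

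\smallskip
1) \emph{Position of the band edges.} They are bounded, by Proposition \ref{collide}(1). Some horizontal line has distance at least $\operatorname{Im}\tau/2n$ from the poles, and on it $u\to-2n\pi^2/3$. With $\lambda=E+2n\pi^2/3$, it follows that $\Delta_1\to\cos\sqrt\lambda$ locally uniformly.

Apply Hurwitz's theorem to $1-\Delta_1^2=\varphi_1^2Q_u$. The polynomial $Q_u$ has one simple root near $0$, either no root or two roots near each $(\pi k)^2$, $k\ge1$, and no others. Two such roots may a priori coincide. After a small translation of $\lambda$, the normalized spectral curve is
$$\Gamma:\quad y^2=\lambda\prod_{i=1}^g\big((\lambda-c_i)^2-t_i\big),\qquad c_i\to(\pi k_i)^2,\quad 0\ne t_i\to0,$$
where $0<k_1<\dots<k_g$ are bounded integers.

Take a standard homology basis $\mathsf a_i,\mathsf b_i$, with $\mathsf a_i$ around the $i$-th pair of branch points. Let $\varpi_i$ be the normalized holomorphic differentials and $\mathsf B$ the period matrix. By \cite[Ch.~III]{Fay}, the $\varpi_i$ depend holomorphically on $(c,t)$ near $t=0$, away from the pinching points. The off-diagonal entries of $\mathsf B$ are holomorphic in $(c,t)$, and $e^{2\pi\ii\mathsf B_{ii}}$ is $t_i$ times a holomorphic unit.

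Let $\eta$ be the differential with zero $\mathsf a$-periods whose only pole is that of $d\sqrt\lambda/2\pi$ at infinity. Its $\mathsf b$-periods are holomorphic in $(c,t)$. With suitable orientations they equal $\sqrt{c_i}/\pi$ at $t=0$.

\smallskip
2) \emph{Period relations.} The Floquet multipliers $\mu_\omega=\Delta_\omega+\ii\varphi_\omega\sqrt{Q_u}$ are holomorphic and non-zero on $\Gamma\setminus\{\infty\}$. Near infinity, modulo $2\pi\ii$,
$$\log\mu_\omega=\ii\int_z^{z+\omega}\frac{\sqrt{Q_u}}{F_u}\,dz=\ii\,\omega\sqrt E+\frac{\ii\,n\,(\zeta(z+\omega)-\zeta(z))}{\sqrt E}+\cdots .$$
The differentials $dp_\omega=d\log\mu_\omega/2\pi\ii$ have integer periods. On $\mathsf a_i$ the function $\mu_1$ is close to $e^{\pm\ii\sqrt\lambda}$, so $dp_1$ has zero $\mathsf a$-periods and $dp_1=\eta$. The differential $\tau\,dp_1-dp_\tau$ is holomorphic, hence equals $\sum_jm_j\varpi_j$ with $m_j\in\Z$. We obtain
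\begin{equation}\label{periods}
\oint_{\mathsf b_i}\eta=k_i,\qquad \sum_j\mathsf B_{ij}m_j\equiv k_i\tau\pmod\Z .
\end{equation}
Riemann's bilinear relation for $dp_1$ and $dp_\tau$, together with Legendre's relation, gives $\sum_ik_im_i=n$.

The diagonal of $\operatorname{Im}\mathsf B$ tends to $+\infty$ and its other entries are bounded. So \eqref{periods} gives first $m_j=o(\operatorname{Im}\tau)$, and then $m_i\operatorname{Im}\mathsf B_{ii}=(k_i+o(1))\operatorname{Im}\tau$. Hence $1\le m_i\le n$.

\smallskip
3) \emph{There is no double root.} Suppose there were one near $(\pi k)^2$. All multipliers are $\pm1$ at a point of $\Gamma$ above it, as they are at $\lambda=0$. Join these two points by a path avoiding the pinching points. Along it, $dp_1$ has integral $\pm k/2$ and $dp_\tau$ has a real integral. So the integral of $\sum m_j\varpi_j$ has imaginary part $\pm\frac k2\operatorname{Im}\tau$. But that integral is bounded, a contradiction.

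\smallskip
4) \emph{The count.} Fix $(k_i,m_i)$ as in the statement. By the implicit function theorem, the first equations in \eqref{periods} determine $c$ as a holomorphic function of $t$. The others become
$$t_i^{m_i}\,h_i(t)=e^{2\pi\ii k_i\tau},\qquad h_i(0)\ne0 .$$
In the local coordinates $t_ih_i^{1/m_i}$ we see that there are exactly $m_1\cdots m_g$ solutions near $0$.

For each solution, the vectors $k=(k_i)$ and $\tau k$ lie in the period lattice. So the Its--Matveev potentials $-2\partial_z^2\log\theta(zk+Z)+\mathrm{const}$ are $\Lambda$-periodic. For them $dp_1=\eta$, since both have real periods and the same pole. The integers of 2) are determined by $(\operatorname{Im}\mathsf B)m=k\operatorname{Im}\tau$, so they are the given $m_i$, and the degree is $n$. Finally, exactly one translation of $\lambda$ puts these potentials in $\cF(n)$.
\end{pf}

\section{The even potentials as functions of $\ell$}

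Let $u=\ell(\ell+1)z^{-2}+v(z)$ be an even finite-gap potential, with $\ell\in\N$ and $v$ holomorphic at $0$. The equation $\psi''=(u-E)\psi$ has solutions $\psi_1=z^{-\ell}(1+\cdots)$ and $\psi_2=z^{\ell+1}(1+\cdots)$. Here the brackets are series in $z^2$ with coefficients polynomial in $E$. Since $F_u$ is even and $\psi_1\psi_2$ is odd,
$$F_u=A(E)\psi_1^2+B(E)\psi_2^2,\qquad Q_u=(2\ell+1)^2AB,$$
with $A$ and $B$ polynomials. Let $S_u$ be the set of roots of $A$.

\begin{lem}\label{local}
We have $\deg A=g-\ell$. For each $m\in\N$, the difference $\sum_{B(E)=0}E^m-\sum_{A(E)=0}E^m$ is a universal polynomial in $\ell$ and the Taylor coefficients of $v$.
\end{lem}
\begin{pf}
We compare $u$ with $u^0=\ell(\ell+1)z^{-2}$, as in Olver's expansions \cite[Ch.~12]{Ol}. The map $\psi\mapsto\alpha\psi+\beta\psi'$ sends solutions for $u^0$ to solutions for $u$, provided that
$$2E\beta'=\alpha''-v\alpha+2\ell(\ell+1)z^{-1}(\beta/z)',\qquad 2\alpha'=v\beta-\beta'' .$$
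These equations determine recursively formal series $\alpha=1+O(E^{-1})$ and $\beta=O(E^{-1})$, with $\alpha$ even, $\beta$ odd and $\alpha|_{z=0}=1$. All their coefficients are polynomials in $\ell$ and the Taylor coefficients of $v$. Put $b=\beta'|_{z=0}$. By parity, the map sends $\psi_1^0$ to $(1-\ell b)\psi_1$ and $\psi^0_2$ to $(1+(\ell+1)b)\psi_2$.

The potential $u^0$ is finite-gap with spectral polynomial $E^{2\ell+1}$, and $F^0=F_{u^0}$ is homogeneous of degree $\ell$ in $E$ and $z^{-2}$. So $A^0$ is a constant and $B^0$ is a multiple of $E^{2\ell+1}$. Now
$$A^0(1-\ell b)^2\psi_1^2+B^0(1+(\ell+1)b)^2\psi_2^2=\alpha^2F^0+\alpha\beta\,(F^0)'+\beta^2\big(\tfrac12(F^0)''-(u^0-E)F^0\big)$$
is a solution of \eqref{F} in $\C((z))((E^{-1}))$. The leading coefficient in $E$ of any such solution is constant, so every such solution is a multiple of $F_u$ by an element of $\C((E^{-1}))$. Therefore
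$$\frac BA=\mathrm{const}\cdot E^{2\ell+1}\left(\frac{1+(\ell+1)b}{1-\ell b}\right)^2 .$$
Comparing degrees gives $\deg A=g-\ell$. Expanding the logarithm at $E=\infty$ gives the second assertion.
\end{pf}

\begin{cor}\label{even}
Let $X$ be generic and $\ell,d\in\N$. The map $u\mapsto(Q_u,S_u)$ is a bijection from $\cE(\ell,d)$ onto the pairs $(Q,S)$ with $Q\in\cQ(r_\ell+d,g)$, $g\ge\ell$, and $S$ a set of $g-\ell$ roots of $Q$. Moreover $\#\cE(\ell,d)=p_3(d)$.
\end{cor}
\begin{pf}
By (P2), there are $4^g$ even potentials with a given smooth spectral curve of genus $g$. As $z\to0$ we have $z^{2\ell}F_u\to A$. So the Dirichlet divisor at $0$ consists of the branch points in $S_u$ and $\ell$ times $\infty$. Hence $S_u$ determines $u$. There are exactly $4^g$ sets of at most $g$ roots, and the bijection follows.

By Proposition \ref{count} and Jacobi's triple product,
\begin{align*}
\sum_{n,g}\#\cQ(n,g)\,q^n(x+x^{-1})^{2g+1}&=(x+x^{-1})\prod_{k\ge1}\Big(1+\frac{(x+x^{-1})^2q^k}{(1-q^k)^2}\Big)\\
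&=\prod_{k\ge1}(1-q^k)^{-3}\sum_{\ell\in\Z}x^{2\ell+1}q^{\ell(\ell+1)/2}.
\end{align*}
The coefficient of $x^{2\ell+1}q^{r_\ell+d}$ gives $\sum_g\binom{2g+1}{g-\ell}\#\cQ(r_\ell+d,g)=p_3(d)$. This identity for MacMahon's sums is due to Ono and Singh \cite{OS}.
\end{pf}

\begin{prop}\label{rational}
Let $X$ be generic, and let $f$ be a regular function on $\C\times(X\setminus\{0\})^{(d)}$. There is a rational function whose value at every $\ell\in\N$ is $\sum_{u\in\cE(\ell,d)}f(\ell,\sum x_i)$.
\end{prop}
\begin{pf}
The sets $\cE(\ell,d)$ are the fibres of a constructible subset of $\C\times(X\setminus\{0\})^{(d)}$. Those over $\N$ have $p_3(d)$ points, hence so do all but finitely many. The sum therefore agrees with a rational function outside a finite set. We must show that it is continuous at each $\ell_0\in\N$. Since the cardinalities agree, it suffices to show that each $u\in\cE(\ell_0,d)$ deforms to all nearby values of $\ell$.

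Write $u=u_{\ell_0,\xi^0}$, where
$$u_{\ell,\xi}=\ell(\ell+1)\wp(z)+\sum_{a=1}^3\alpha_a(\alpha_a+1)\wp(z-\omega_a)+2\sum_{j=1}^h\big(\wp(z-\rho_j)+\wp(z+\rho_j)\big)$$
and $\xi=\{\wp(\rho_j)\}\in(\C\setminus\{e_1,e_2,e_3\})^{(h)}$. The points of $\xi^0$ need not be distinct. We keep the $\alpha_a\in\N$ fixed, so that (D-G) holds at the half-periods by evenness. If $h=0$ there is nothing more to prove.

When the points of $\xi$ are distinct, there is a unique polynomial $p$ of degree at most $h$, with $p(0)=0$, such that $u_{\ell,\xi}+p(\wp)$ satisfies (D-G) at each $\rho_j$. Indeed, these conditions prescribe the $h$ values $p'(\wp(\rho_j))$. Let $\mathcal Y$ be the closure of the graph of $(\ell,\xi)\mapsto p$. It is irreducible of dimension $h+1$.

A point of $\mathcal Y$ with $p=0$ gives an element of $\cE(\ell,d)$. This is because trivial monodromy along small circles passes to the limit, and the singularities are regular.

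We claim that $(\ell_0,\xi^0,0)\in\mathcal Y$. Choose the $\rho^0_j$ so that no two are opposite. By (P3), take finite-gap potentials $u^\nu\to u$ with distinct poles. Let $\rho^\nu_1,\dots,\rho^\nu_h$ be their poles near the $\rho_j^0$, and put $\xi^\nu=\{\wp(\rho_j^\nu)\}$. The difference $u^\nu-u_{\ell_0,\xi^\nu}$ is holomorphic on a fixed neighbourhood of the $\rho_j^0$, and tends to $0$ there.

Since $u^\nu$ satisfies (D-G), the derivative of the corresponding polynomial $p^\nu$ interpolates $d(u^\nu-u_{\ell_0,\xi^\nu})/d\wp$ at the points of $\xi^\nu$. Hermite's contour integral for the interpolating polynomial gives $p^\nu\to0$. This proves the claim.

The locus $p=0$ in $\mathcal Y$ is defined by $h$ equations, so it contains a curve through $(\ell_0,\xi^0,0)$. As $\cE(\ell_0,d)$ is finite, $\ell$ is not constant on this curve. By the open mapping theorem, $\ell$ takes all values near $\ell_0$ in any neighbourhood of that point.
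\end{pf}

\end{document}
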